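\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\ket}{\rangle}
\newcommand{\bra}{\langle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}

\begin{document}
\title{Maximal Entanglement Velocity in Disordered Dual-Unitary Floquet Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study brickwork circuits of dual-unitary gates which are random in space but constant in time. We prove that the von Neumann entanglement entropy grows at the largest rate allowed by causality, without assuming that the initial state is solvable. For any entangling dual-unitary gate, in any local dimension, dressed with Haar distributed one-site unitaries, this holds almost surely for each product state. For arbitrarily weak dressing, and for the self-dual kicked Ising chain in a random longitudinal field, it holds for almost every product state. This establishes, in the presence of static disorder, the behaviour conjectured by Bertini, Kos and Prosen and by Foligno and Bertini.

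\medskip
\noindent{\bf Keywords.} Dual-unitary circuits, Entanglement growth, Kicked Ising chain.
\end{abstract}

\section{Introduction}

When an interacting quantum chain is prepared in a product state, the entanglement between its two halves is expected to grow linearly in time, see \cite{CC,KH,NRVH}. For chaotic Floquet dynamics the slope, or entanglement velocity, is believed not to depend on the initial product state. Proofs are scarce when the dynamics is periodic in time and the local dimension is fixed. Most exact results concern dual-unitary circuits, whose gates remain unitary when space and time are exchanged, see \cite{BKP2} and the review \cite{BCP}. These circuits admit special initial states, called solvable, for which entanglement grows at the maximal rate \cite{BKP1,PBCP}. Conversely, only dual-unitary gates can achieve this rate \cite{ZH}. Solvable states are not generic, and recent extensions of the method such as \cite{PB} also require states adapted to the gates.

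For other initial states the growth is not maximal at finite times. On the basis of numerics, Bertini, Kos and Prosen \cite{BKP1} conjectured that in the non-integrable self-dual kicked Ising chain it becomes maximal at large times, for any product state. Foligno and Bertini \cite{FB} argued that the same is true for generic dual-unitary circuits and products of two-site states. They also obtained the strongest rigorous result we know of. They add one-site noise, drawn independently at each point of {\em space and time}, and prove that the averaged velocity is maximal if the entangling power of the gate exceeds a threshold. This leaves open the weakly entangling gates. It also leaves open the Floquet circuits, which form a null set of that ensemble.

In this paper we remove both the noise and the threshold. Our gates are drawn once, independently on each bond, and are repeated at every period. Disorder of this static kind is the setting in which the spectral form factor of dual-unitary circuits is known \cite{BKP4}.

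\subsection{Main results}

Each site of $\Z$ carries a copy of $\C^q$, $q\geq 2$. Let $S_x(t)$ be the entanglement entropy across the bond $(x,x+1)$ after $t$ layers of gates. Causality gives $S_x(t)\leq (t+1)\log q$. Our main result, Theorem \ref{main}, states that
\begin{equation}\label{vmax}
\lim_{t\to\infty}\frac{S_x(t)}{t}=\log q\quad\mbox{almost surely}
\end{equation}
in the following situations.

First, take any dual-unitary gate which is not a swap up to one-site unitaries, and multiply it on each bond by Haar distributed one-site unitaries, constant in time. Then (\ref{vmax}) holds for each product state, and for each product of identical two-site states. Second, let these unitaries have any absolutely continuous law, however concentrated near the identity. Then (\ref{vmax}) holds for almost every product state, and also for almost every vector of any homogeneous product basis. Third, the latter conclusions hold for the self-dual kicked Ising chain with iid longitudinal fields which are not constant modulo $\pi/2$. In all three cases, the mean entropy of an interval of $N$ sites is $\min(2t,N)\log q$ to leading order, which is the formula predicted in \cite{BKP1}.

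We do not treat circuits without disorder, nor a prescribed non-random initial state of the kicked Ising chain. These cases of the conjectures remain open.

The proof follows a light ray. The defect of the entropy from its maximum is a sum of relative entropies $\delta_n$ which decrease along rays, and we must show that their limit vanishes. If it does not, data processing is almost an equality far along a ray. We deduce that a maximally mixed qudit sent across a stream of qudits eventually adds almost no entropy to that stream. On the other hand, each such crossing involves one gate which has not been met before, and is therefore a strict contraction in the mean. So a stream of length $r$ becomes maximally mixed after $O(r)$ crossings, and the two facts are incompatible. The use of small increments of a monotone entropy is in the spirit of \cite{H,RP}.

Section \ref{smod} introduces the models and the entropy inequalities we need. The reduction to light rays is made in Section \ref{sray}, and the contraction estimates are proven in Section \ref{scon}. Section \ref{smain} contains the main theorem and its proof. The computations specific to the kicked Ising chain are gathered in Section \ref{sising}.

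\section{Disordered Dual-Unitary Circuits}\label{smod}

\subsection{Dual-unitary gates}

We write $\tau$ for the maximally mixed state of a qudit $\C^q$, and $\tau_n=\tau^{\otimes n}$. On any space, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms, and $\|X\|_\tau=\|X\|_2/\|\un\|_2$. Fix a basis $\sigma_0=\un,\sigma_1,\dots,\sigma_{q^2-1}$ of Hermitian matrices, orthonormal for $\|\cdot\|_\tau$. For $q=2$ we take the Pauli basis $\un,X,Y,Z$. A {\em string} is a tensor product of such matrices.

A unitary $W$ on a tensor product of two spaces is {\em biunitary} if its partial transpose is unitary. It does not matter which factor is transposed. A gate $U\in U(q^2)$ is {\em dual-unitary} if $V=FU$ is biunitary, where $F$ is the swap. It is {\em entangling} if, moreover, $V$ is not a tensor product.

\begin{lem}\label{biu}
Let $W$ be biunitary on $R\otimes A$.\\
i) $\tr_A W(\un\otimes O')W^*=(\tr O')\un$, and likewise with $R$ and $A$ exchanged.\\
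ii) If $A=\C^q$ and $W_\gamma(O)=q^{-1}\tr_A W(O\otimes\sigma_\gamma)W^*$, then $\sum_\gamma\|W_\gamma(O)\|_\tau^2=\|O\|_\tau^2$.\\
iii) If $W'$ is biunitary on $R'\otimes A$, then $W'W$ is biunitary on $(R\otimes R')\otimes A$.
\end{lem}
\begin{proof}
Let $\widetilde W$ be the partial transpose on $A$. Matrix elements show that
\[
\tr_A W(O\otimes O')W^*=\tr_A\big[\widetilde W(O\otimes\un)\widetilde W^*(\un\otimes O'^T)\big].
\]
The case $O=\un$ is i). Statement ii) is Parseval's identity for $\widetilde W(O\otimes\un)\widetilde W^*$. Finally, the partial transpose of $W'W$ is $\widetilde W\widetilde W'$.
\end{proof}

\subsection{The models}\label{models}

Let $\{\omega_x\}_{x\in\Z}$ be iid, and let $U_x=U(\omega_x)$ be a dual-unitary gate on the sites $(x,x+1)$. Layer number $t\geq1$ of the circuit is $L_t=\bigotimes_{x\equiv t\ (2)}U_x$, so the dynamics has period two. We set $V_x=FU_x$. Entropies are computed in a finite chain which contains the relevant light cones, and do not depend on its length.

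\medskip
\noindent{\bf Model (D).} Fix an entangling dual-unitary gate $U^0$. Let $\omega=(u_1,\dots,u_4)$ have a law which is absolutely continuous with respect to Haar measure on $U(q)^4$, and set
\[
U(\omega)=(u_2\otimes u_1)U^0(u_3\otimes u_4),\quad\mbox{so that}\quad V=(u_1\otimes u_2)V^0(u_3\otimes u_4).
\]

\noindent{\bf Model (I).} Let $q=2$, and let $\omega_x=h_x$ be real and not almost surely constant modulo $\pi/2$. The self-dual kicked Ising chain has Floquet operator $\mathbb U=\mathbb M\,\mathbb J$, where
\[
\mathbb M=\prod_x M_x,\quad \mathbb J=\prod_x J_{x,x+1}e^{-ih_xZ_x},\quad M=e^{-i\pi X/4},\quad J=e^{-i\pi Z\otimes Z/4}.
\]
Its standard brickwork form is given by
\begin{equation}\label{kig}
U(h)=(e^{-ihZ}\otimes\un)\,G\,(e^{-ihZ}\otimes\un),\qquad G=J(M\otimes M)J.
\end{equation}
Indeed, with $\mathbb D_t=\prod_{x\equiv t\ (2)}J_{x,x+1}e^{-ih_xZ_x}$ we have $L_t=\mathbb D_t\mathbb M\mathbb D_t$ and $\mathbb D_t\mathbb D_{t-1}=\mathbb J$, whence
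\begin{equation}\label{frame}
L_t\cdots L_1\mathbb D_0=\mathbb D_t\,\mathbb U^t .
\end{equation}
Dual-unitarity of (\ref{kig}) is apparent from (\ref{kiv}) below.

\medskip
Until Theorem \ref{main}, the circuit acts on an initial state of the following kind.

\medskip
\noindent{\bf Assumption (R).} {\em The initial state is $\bigotimes_j\psi_j$, where $\psi_j=\psi(\zeta_j,\omega_{2j})$ is a unit vector on the sites $(2j,2j+1)$. The $\zeta_j$ are iid and independent of the $\omega_x$, and $\E_{\zeta_j}|\psi_j\ket\bra\psi_j|=\tau_2$ for every value of $\omega_{2j}$.}

\subsection{Entropy inequalities}

We denote by $S$ the von Neumann entropy and by $D(\cdot\|\cdot)$ the relative entropy, which decreases under quantum channels. We use the continuity bound of Alicki, Fannes and Winter \cite{W}. If $\rho,\rho'$ are states on $b\otimes R$, with $\dim b=q$ and $\frac12\|\rho-\rho'\|_1\leq\epsilon\leq1$, then
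\begin{equation}\label{afw}
|S(b|R)_\rho-S(b|R)_{\rho'}|\leq g(\epsilon):=2\epsilon\log q+(1+\epsilon)\log(1+\epsilon)-\epsilon\log\epsilon .
\end{equation}
The function $g$ is increasing and concave, with $g(0^+)=0$.

We also need a stable form of the case of equality in data processing. It is a variant of estimates by Carlen and Vershynina \cite{CV} and Gao and Wilde \cite{GW}, based on a method of Petz \cite{P}. A proof is given in the Appendix.

\begin{lem}\label{stab}
There is a concave non-decreasing function $f$, depending on $q$ only and with $f(0^+)=0$, such that the following holds. Let $\rho\leq q\hat\rho$ be states on a finite dimensional space $B\otimes A$, and let $K=\rho_B^{1/2}\hat\rho_B^{-1/2}$, the inverse being taken on the support. Then
\[
\|\rho^{1/2}-(K\otimes\un)\hat\rho^{1/2}\|_2\leq f\big(D(\rho\|\hat\rho)-D(\rho_B\|\hat\rho_B)\big).
\]
\end{lem}

\section{Entanglement and Light Rays}\label{sray}

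\subsection{Reduction to triangular blocks}

Writing $U_x=FV_x$, we let the swaps transport the qudits. The left-mover $a_j$ starts at site $2j$ and sits at $2j-t$ at time $t$. The right-mover $b_i$ starts at $2i+1$ and sits at $2i+1+t$. For $i<j$ they cross once, in layer $j-i$, and this crossing $(i,j)$ applies $V_{i+j}$ to $b_i\otimes a_j$. The crossings may be performed in any order such that each $b_i$ meets the $a_j$ by increasing $j$, and each $a_j$ meets the $b_i$ by decreasing $i$. We write $A_{[i,j]}=a_i\otimes\cdots\otimes a_j$, and similarly $B_{[i,j]}$.

Let $\Psi_{[i,j]}$ be the vector obtained from $\psi_i\otimes\cdots\otimes\psi_j$ by performing all crossings $(i',j')$ with $i\leq i'<j'\leq j$. Let $\rho_{[i,j]}$ be its marginal on $B_{[i,j]}$. It depends only on $\zeta_i,\dots,\zeta_j$ and $\omega_{2i},\dots,\omega_{2j}$. The following reduction is standard, see \cite{FB}.

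\begin{lem}\label{tri}
If $x=i+j$ and $t=j-i\geq0$, the state at time $t$ of the sites to the right of $x$ is the image of $\rho_{[i,j]}$ under an isometry acting on $B_{[i+1,j]}$ only. In particular $S_x(t)=S_x(t+1)=S(\rho_{[i,j]})$.
\end{lem}
\begin{proof}
At time $t$, the qudits to the right of $x$ are the $b_{i'}$ with $i'\geq i$ and the $a_{j'}$ with $j'>j$. The crossings which have occurred are those with $j'-i'\leq t$, and those of the block $[i,j]$ can be performed first. Each remaining crossing has either $i'<i$ and $j'<j$, or $i'>i$ and $j'>j$. So it acts on one side of the cut, and not on $b_i$. Each pair $\psi_s$ with $s\notin[i,j]$ also lies on one side. Finally, layer $t+1$ does not act on the bond $(x,x+1)$.
\end{proof}

\subsection{Monotonicity along a ray}

The crossings of $b_i$ can be performed last, so $\tr_{b_i}\rho_{[i,j]}=\rho_{[i+1,j]}$. Define
\[
\delta_{[i,j]}=D(\rho_{[i,j]}\|\tau\otimes\rho_{[i+1,j]})=\log q-S(b_i|B_{[i+1,j]}),\qquad \delta_n=\E\,\delta_{[1,n]} .
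\]
The chain rule gives
\begin{equation}\label{chain}
S(\rho_{[i,j]})=\sum_{s=i}^j(\log q-\delta_{[s,j]}),\qquad \E\, S(\rho_{[1,n]})=n\log q-\sum_{k=1}^n\delta_k .
\end{equation}
We abbreviate $\rho_n=\rho_{[1,n]}$ and $\hat\rho_n=\tau\otimes\rho_{[2,n]}$. For $k<m$, let
\[
W_{k,m}:B_{[1,k]}\to B_{[1,m]}\otimes A_{[k+1,m]}
\]
be the isometry which adjoins $\Psi_{[k+1,m]}$ and performs the crossings $(i,j)$ with $1\leq i\leq k<j\leq m$.

\begin{lem}\label{mono}
The channel $\tr_A W_{k,m}(\cdot)W_{k,m}^*$ maps $\rho_k$ to $\rho_m$ and $\hat\rho_k$ to $\hat\rho_m$. Consequently $\delta_{[i,j]}$ is non-increasing in $j$, and
\begin{equation}\label{dom}
\rho_m\leq q\hat\rho_m,\qquad \E_{\zeta_1}\rho_m=\hat\rho_m .
\end{equation}
\end{lem}
\begin{proof}
The statement about $\rho_k$ holds by construction. For $\hat\rho_k$, perform the crossings of $b_1$ last. They form a biunitary on $b_1\otimes A_{[k+1,m]}$, and Lemma \ref{biu} i) applies. Monotonicity follows by data processing. Relations (\ref{dom}) hold for $m=1$ by (R), and they are preserved by the channel, which does not depend on $\zeta_1$.
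\end{proof}

Thus $\delta_n$ decreases to a limit $\delta_\infty\geq0$. The case $\delta_1=0$ is that of solvable pairs, where the lemma reduces to the propagation of the zigzag pattern of \cite{ZH}. Our aim is to show that $\delta_\infty=0$ in general.

\section{Contractions Along a Light Ray}\label{scon}

We introduce three channels, which are light-cone transfer matrices of the type used in \cite{BKP3,CL}.

Let $c$ be a reference copy of $b_1$, and let $\Phi$ be the projector on $\phi=q^{-1/2}\sum_e|e\ket_c|e\ket_{b_1}$, so that $\Phi=q^{-2}\sum_{\alpha\geq0}\sigma_\alpha^T\otimes\sigma_\alpha$. Let $\widehat V_x$ be the inverse of the partial transpose of $V_x$ on its first factor. It is biunitary, and we let it act on $c\otimes a$. Then
\begin{equation}\label{undo}
\widehat V_xV_x(\phi\otimes v)=\phi\otimes v\quad\mbox{for all } v\in a .
\end{equation}
The first channel acts on $c\otimes b_1$ by
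\[
\cP_x(O)=\tr_a\,\widehat V_xV_x(O\otimes\tau)V_x^*\widehat V_x^* .
\]
Both $\cP_x$ and its adjoint fix $\un$ and, by (\ref{undo}), $\Phi$. We set $\overline\cP=\E\,\cP_x$.

The second channel $\cC_j$, $j>k$, acts on $c\otimes B_{[1,k]}$. A maximally mixed $a_j$ crosses $b_k,\dots,b_1$, then $\widehat V_{j+1}$ is applied to $c\otimes a_j$, and $a_j$ is traced out. Note that
\begin{equation}\label{cp}
\cC_j(O\otimes\tau_{k-1})=\cP_{j+1}(O)\otimes\tau_{k-1}\quad\mbox{for $O$ on } c\otimes b_1 .
\end{equation}

The third channel $\cN_l$ acts on $A_{[m+1,m+r]}$. Maximally mixed qudits $b_m,\dots,b_{m-l+1}$ cross these $r$ left-movers and are traced out. Its law does not depend on $m$.

For a state $\rho$ on $B_{[1,n]}$, let $|\rho^{1/2}\ket=\sum_e|e\ket\otimes\rho^{1/2}|e\ket$ be its canonical purification, in which $c$ is the copy of $b_1$. Let $\Theta_n$ be the marginal of $|\rho_n^{1/2}\ket$ on $c\otimes B_{[1,n]}$, and $\Xi_n$ its marginal on $c\otimes b_1$. For $k\geq2$ and $m\geq 2k$, independence gives
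\begin{equation}\label{qkm}
Q_{k,m}:=\E\,\cP_{m+1}\cdots\cP_{k+2}(\Xi_k)=\overline\cP^{\,m+1-2k}\big(\E\,\cP_{2k}\cdots\cP_{k+2}(\Xi_k)\big).
\end{equation}

\begin{prop}\label{mix}
Models (D) and (I) have the following properties under (R).\\
(M1) For each $k$ and each string $O$ on $c\otimes B_{[1,k]}$ which is not the identity on $B_{[2,k]}$, we have $\E\|\cC_m\cdots\cC_{k+1}(O)\|_\tau\to0$ as $m\to\infty$.\\
(M2) There is $\kappa<1$ such that $\E\sum_O\|\cN_l(O)\|_\tau^2\leq q^{2r}\kappa^l$ for all $l$ and $r$, the sum being over the strings $O\neq\un$.\\
(M3) If $\delta_\infty>0$, there are $\theta>0$ and arbitrarily large $k$ such that
\[
Q_k:=\lim_{m\to\infty}Q_{k,m}=q^{-2}\Big(\un+\sum_{\alpha\geq1}\lambda_{k,\alpha}\,\sigma_\alpha^T\otimes\sigma_\alpha\Big),\quad\mbox{with }\lambda_{k,\alpha}\leq1-\theta .
\]
\end{prop}

We prove this here for (D), and in Section \ref{sising} for (I). The difficulty with static disorder is that each gate occurs many times in these channels. The next lemma shows that one new gate per step suffices, whatever the others do. For $V$ biunitary on $b\otimes a$, Lemma \ref{biu} i) allows us to define a real matrix $\Gamma(V)$ by
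\begin{equation}\label{gam}
V(\sigma_\alpha\otimes\un)V^*=\sum_{\beta\geq1,\ \gamma\geq0}\Gamma_{\beta,(\alpha,\gamma)}\,\sigma_\beta\otimes\sigma_\gamma,\qquad\alpha\geq1 .
\end{equation}
Lemma \ref{biu} ii), applied to $V^*$, says that $\Gamma^T$ is an isometry. So $\Gamma^T\Gamma$ is the orthogonal projector on the row space $\cR(V)$ of $\Gamma$, which has dimension $q^2-1$. We view $\cR(V)$ as a subspace of the real span of the $\sigma_\alpha\otimes\sigma_\gamma$, $\alpha\geq1$, $\gamma\geq0$.

\begin{lem}\label{damp}
Let $V$ be a random biunitary on $b\otimes a$ such that no fixed non-zero vector lies in $\cR(V)$ almost surely. Then $\kappa=\|\E\,\Gamma^T\Gamma\|<1$. Let $W$ be biunitary on $R\otimes a$, let $O$ act on $b\otimes R$ with $\tr_bO=0$, and assume $V$ independent of $(W,O)$. Then $O'=\tr_aWV(O\otimes\tau)V^*W^*$ satisfies
\[
\tr_bO'=0,\qquad\E\|O'\|_\tau^2\leq\kappa\,\E\|O\|_\tau^2 .
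\]
\end{lem}
\begin{proof}
An average of orthogonal projectors has norm one only if some non-zero vector is almost surely in their range. Write $O=\sum_{\alpha\geq1}\sigma_\alpha\otimes O_\alpha$. Then
\[
O'=\sum_{\beta\geq1}\sigma_\beta\otimes\sum_{\alpha,\gamma}\Gamma_{\beta,(\alpha,\gamma)}W_\gamma(O_\alpha).
\]
The average of $\|O'\|_\tau^2$ over $V$ is thus at most $\kappa\sum_{\alpha,\gamma}\|W_\gamma(O_\alpha)\|_\tau^2$, which equals $\kappa\|O\|_\tau^2$ by Lemma \ref{biu} ii).
\end{proof}

\begin{lem}\label{m12}
If the law of $V_x$ satisfies the hypothesis of Lemma \ref{damp}, then (M1) holds. If the law of $FV_xF$ does, then (M2) holds.
\end{lem}
\begin{proof}
In (M1), let $s\geq2$ be the largest index at which $O$ is not the identity. The crossings with $b_k,\dots,b_{s+1}$ act on identities, at every step, and can be omitted. In $\cC_j$, the gate acting on $b_s$ is $V_{s+j}$. The other gates of $\cC_j$ form a biunitary $W$, and have indices smaller than $s+j$. So have all the gates of the previous steps. Hence Lemma \ref{damp} applies at each step, and the mean square norm is at most $\kappa^{m-k}$.

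For (M2), let $s$ be the smallest index at which $O$ is not the identity. When $b_i$ crosses, the gate acting on $a_s$ is $V_{i+s}$, and all other gates used so far have larger indices. The same argument gives $\E\|\cN_l(O)\|^2_\tau\leq\kappa^l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mix} for (D)]
A real analytic identity in $\omega$ which holds almost surely holds on all of $U(q)^4$. So a vector which is almost surely in $\cR(V)$ belongs to $\cR_0=\bigcap_{\omega}\cR(V(\omega))$. Varying $u_3$ and $u_2$ shows that $\cR_0$ is invariant under conjugation by $U(q)\times U(q)$. The ambient space is the sum of two irreducible representations, corresponding to $\gamma=0$ and $\gamma\geq1$, of dimensions $q^2-1$ and $(q^2-1)^2$. If $\cR_0\neq\{0\}$, then for reasons of dimension $\cR(V^0)=\cR_0$ is the first one. By (\ref{gam}), $V^0$ then normalizes $M_q(\C)\otimes\un$, so it is a tensor product, which is excluded. The same holds for $FVF$, and Lemma \ref{m12} gives (M1) and (M2).

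Each $\cP_x$ is a unital channel, hence a contraction for $\|\cdot\|_2$, and it preserves $\{\un,\Phi\}^\perp$. Suppose $O$ lies in this space and $\|\overline\cP(O)\|_2=\|O\|_2$. By strict convexity $\cP_x(O)$ is almost surely constant, hence independent of $\omega_x\in U(q)^4$. Replacing $u_1$ by $uu_1$ conjugates it by $\bar u\otimes u$. So it commutes with all $\bar u\otimes u$, and lies in the span of $\un$ and $\Phi$. It therefore vanishes, and $O=0$. Thus $\overline\cP$ is a strict contraction on $\{\un,\Phi\}^\perp$.

By (\ref{qkm}), the limit $Q_k$ exists and equals $\lambda\Phi+(1-\lambda)\tau_2$, with
\[
\lambda\leq\tr(\Phi Q_k)=\E\tr(\Phi\,\Xi_k).
\]
Let $p=1-\tr(\Phi\,\Xi_k)$. The vector $|\rho_k^{1/2}\ket$ has squared overlap $1-p$ with a unit vector of the form $\phi\otimes\chi$. So $\frac12\|\rho_k-\tau\otimes\rho'\|_1\leq\sqrt p$ for some state $\rho'$, and (\ref{afw}) gives $\delta_{[1,k]}\leq g(\sqrt p)$. By concavity, $\delta_\infty\leq g(\sqrt{\E p})$. If $\delta_\infty>0$, then $1-\lambda\geq\E p$ is bounded below uniformly in $k$, which is (M3).
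\end{proof}

\section{The Entanglement Velocity}\label{smain}

Let $\rho_I(t)$ be the state of a finite interval $I$ at time $t$. In the next statement, the evolution of Model (I) is $\mathbb U^t$.

\begin{thm}\label{main}
Consider one of the following situations.\\
a) Model (D) with Haar distributed $\omega_x$. The initial state is any fixed product $\bigotimes_x\varphi_x$, or any fixed product of identical states of the pairs $(2j,2j+1)$.\\
b) Model (D) or Model (I). The initial state is $\bigotimes_x\varphi_x$, where the unit vectors $\varphi_x$ are iid, independent of the disorder, and $\E|\varphi_x\ket\bra\varphi_x|=\tau$.

Then, almost surely, $S_x(t)/t\to\log q$ for all $x$. Moreover,
\begin{equation}\label{page}
\E\, S(\rho_I(t))=(1+o(1))\min(2t,|I|)\log q\quad\mbox{as }\min(t,|I|)\to\infty,
\end{equation}
and $\E\|\rho_I(t)-\tau_{|I|}\|_1\to0$ as $t\to\infty$, for each fixed $I$.
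\end{thm}

\begin{rems}
i) Case b) includes Haar distributed $\varphi_x$, as well as $\varphi_x$ chosen uniformly in any fixed orthonormal basis.\\
ii) The assumption that $U^0$ is entangling is necessary, since otherwise product states remain product states.\\
iii) The R\'enyi entropies of index smaller than one lie between $S_x(t)$ and $(t+1)\log q$, so they have the same velocity. We make no claim for indices larger than one.
\end{rems}

The theorem rests on the following result.

\begin{prop}\label{zero}
Under (R), properties (M1), (M2) and (M3) imply $\delta_\infty=0$.
\end{prop}
\begin{proof}
Assume $\delta_\infty>0$, and let $\theta$ and $k$ be as in (M3). Set $K_n=\rho_n^{1/2}\hat\rho_n^{-1/2}$. By Lemmas \ref{stab} and \ref{mono}, for all $m<n$,
\begin{equation}\label{near}
\big\|W_{m,n}|\rho_m^{1/2}\ket-K_nW_{m,n}|\hat\rho_m^{1/2}\ket\big\|\leq f(\delta_{[1,m]}-\delta_{[1,n]}).
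\end{equation}
Both vectors have norm one. So the trace norm distance between any two corresponding marginals is at most twice the right hand side. By concavity, its mean is at most $2f(\delta_m-\delta_\infty)$. We use (\ref{near}) twice, first on the right-movers and then on the left-movers.

\medskip
\noindent{\em Step 1: the mean of $\Theta_m$.} Let $\cF_m$ be the $\sigma$-algebra generated by the $\omega_x$, $x\geq m+2$, and the $\zeta_j$, $j>m$. We claim that
\begin{equation}\label{step1}
\limsup_{m\to\infty}\E\big\|\E[\Theta_m|\cF_m]-Q_k\otimes\tau_{m-1}\big\|_1\leq2f(\delta_k-\delta_\infty).
\end{equation}
Take (\ref{near}) with indices $k<m$. Apply to both vectors the gates $\widehat V_{j+1}$ on $c\otimes a_j$, for $j=k+1,\dots,m$ in this order. They commute with $K_m$, and each of them can be moved just after the crossing $(1,j)$. Now $|\hat\rho_k^{1/2}\ket=\phi\otimes|\rho_{[2,k]}^{1/2}\ket$, so by (\ref{undo}) they cancel the crossings of $b_1$ in the second vector. The marginal of that vector on $c\otimes B_{[1,m]}$ is therefore
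\[
K_m(\Phi\otimes\rho_{[2,m]})K_m^*=\Theta_m ,
\]
where we used $K_m|\hat\rho_m^{1/2}\ket=|\rho_m^{1/2}\ket$.

The marginal of the first vector is a linear function of $\Theta_k\otimes|\Psi_{[k+1,m]}\ket\bra\Psi_{[k+1,m]}|$. By (R), averaging over $\zeta_{k+1},\dots,\zeta_m$ replaces the second factor by the maximally mixed state. Hence
\begin{equation}\label{lin}
\E\big\|\E_{\zeta_{k+1},\dots,\zeta_m}\Theta_m-\cC_m\cdots\cC_{k+1}(\Theta_k)\otimes\tau_{m-k}\big\|_1\leq2f(\delta_k-\delta_\infty).
\end{equation}
The difference $\Theta_k-\Xi_k\otimes\tau_{k-1}$ is a combination, with bounded coefficients, of the strings in (M1). As $k$ is fixed, its contribution to (\ref{lin}) tends to zero. By (\ref{cp}), the remaining term is $\cP_{m+1}\cdots\cP_{k+2}(\Xi_k)\otimes\tau_{m-1}$. For $m\geq2k$ it is independent of $\cF_m$, with mean $Q_{k,m}\otimes\tau_{m-1}$. Conditioning on $\cF_m$ yields (\ref{step1}).

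\medskip
\noindent{\em Step 2: the left-movers decouple from $c$.} For $n>m$, consider the channel $\cG=\tr_BW_{m,n}(\cdot)W_{m,n}^*$ from $B_{[1,m]}$ to $A_{[m+1,n]}$, extended by the identity on $c$. Its crossings $(i,j)$ have $i+j\geq m+2$, so $\cG$ is $\cF_m$-measurable.

Take the marginals of (\ref{near}) on $c\otimes A_{[m+1,n]}$, and average over $\zeta_1$. The first vector gives $\E_{\zeta_1}\cG(\Theta_m)$. In the second, only $K_n$ depends on $\zeta_1$, and it acts on the factor which is traced out. By (\ref{dom}), $\E_{\zeta_1}K_n^*K_n$ is the support projector of $\hat\rho_n$, which fixes $W_{m,n}|\hat\rho_m^{1/2}\ket$. So the second vector gives $\cG(\Phi\otimes\rho_{[2,m]})$. Since $\E[\rho_{[2,m]}|\cF_m]=\tau_{m-1}$ by (R), we get
\[
\E\big\|\cG\big(\E[\Theta_m|\cF_m]-\Phi\otimes\tau_{m-1}\big)\big\|_1\leq2f(\delta_m-\delta_\infty).
\]
Channels contract the trace norm, so together with (\ref{step1}) this gives
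\begin{equation}\label{step2}
\limsup_{m\to\infty}\ \sup_{n>m}\ \E\big\|\cG\big((\Phi-Q_k)\otimes\tau_{m-1}\big)\big\|_1\leq2f(\delta_k-\delta_\infty).
\end{equation}
Consider the linear map on $c$ which kills $\un$ and multiplies $\sigma_\alpha^T$ by $(1-\lambda_{k,\alpha})^{-1}$. It commutes with $\cG$ and sends $\Phi-Q_k$ to $\Phi-\tau_2$. Tensored with any identity, it has norm at most $C_q/\theta$ for $\|\cdot\|_1$, where $C_q$ depends on $q$ only. Apply it in (\ref{step2}), and let $k\to\infty$ along the values given by (M3). We obtain
\begin{equation}\label{eps}
\epsilon_m:=\tfrac12\sup_{n>m}\E\big\|\cG\big((\Phi-\tau_2)\otimes\tau_{m-1}\big)\big\|_1\longrightarrow0\quad\mbox{as }m\to\infty .
\end{equation}

\noindent{\em Step 3: entropy balance.} Let $r=n-m$, let $\eta_0$ be the marginal of $\Psi_{[m+1,n]}$ on $A=A_{[m+1,n]}$, and set $\eta_l=\cN_l(\eta_0)$. The number $s(l,r)=\E\,S(\eta_l)$ does not depend on $m$. The state $\cG(\Phi\otimes\tau_{m-1})$ is obtained from $\Phi\otimes\eta_{m-1}$ by letting $b_1$ cross $A$ and tracing it out. By (\ref{undo}), it is unitarily equivalent to $\tau\otimes\eta_{m-1}$. Its marginal on $A$ is $\eta_m$, so in this state
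\[
\log q-S(c|A)=S(\eta_m)-S(\eta_{m-1}).
\]
We compare it with $\cG(\tau_2\otimes\tau_{m-1})=\tau\otimes\eta_m$ by means of (\ref{afw}), and get
\begin{equation}\label{incr}
s(m,r)-s(m-1,r)\leq g(\epsilon_m)\quad\mbox{for all }m,r\geq1 .
\end{equation}

Since $\Psi_{[m+1,n]}$ is pure, (\ref{chain}) gives $s(0,r)\leq r(\log q-\delta_\infty)$. On the other hand, $q^r\eta_0-\un=\sum_{O\neq\un}c_OO$ with $\sum|c_O|^2\leq q^r$. The bound $S(\eta)\geq-\log\tr\eta^2$, the Cauchy--Schwarz inequality and (M2) give
\[
r\log q-s(l,r)\leq\E\|q^r\eta_l-\un\|_\tau^2\leq q^{3r}\kappa^l .
\]
Choose an integer $C$ with $q^3\kappa^C\leq1$, and sum (\ref{incr}) over $m\leq Cr$. By (\ref{eps}),
\[
r\delta_\infty-1\leq s(Cr,r)-s(0,r)\leq\sum_{m=1}^{Cr}g(\epsilon_m)=o(r).
\]
This contradicts $\delta_\infty>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to (R). In case b), take $\psi_j=\varphi_{2j}\otimes\varphi_{2j+1}$ for (D), and $\bigotimes\psi_j=\mathbb D_0\bigotimes\varphi_x$ for (I). The remaining factor $\mathbb D_t$ in (\ref{frame}) changes $S_x(t)$ by a bounded amount.

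In case a), let $v_x$ be further independent Haar unitaries. Apply $\bigotimes v_x$ to the initial state, and conjugate $U_x$ by $v_x\otimes v_{x+1}$. This changes no entropy. Given the $v_x$, the new gates have the same law as the old ones, so they are independent of the new initial state. The new pairs are iid with mean $\tau_2$. Thus (R) holds in all cases, and $\delta_\infty=0$ by Propositions \ref{mix} and \ref{zero}.

Fix $k$, and cut $\Z$ into consecutive blocks $\Lambda$ of length $k$. By (\ref{chain}) and Lemma \ref{mono},
\[
0\leq(j-i+1)\log q-S(\rho_{[i,j]})\leq2k\log q+\sum_{\Lambda\subset[i,j]}\big(k\log q-S(\rho_\Lambda)\big).
\]
The summands are bounded and iid. By Lemma \ref{tri} and the strong law of large numbers, $\limsup_t(\log q-S_x(t)/t)\leq(\delta_1+\dots+\delta_k)/k$ almost surely. Letting $k\to\infty$ proves (\ref{vmax}).

Consider now $I=[t+2,t+2r+1]$, which is not coupled to its complement by $\mathbb D_t$. At time $t$ it contains $B_{[1,r]}$ and $A'=A_{[t+1,t+r]}$. Perform first the crossings of the blocks $[1,t]$ and $[r+1,r+t]$. Every other crossing acts inside $I$ or outside $I$, and can be omitted.

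If $t\leq r$, the two blocks are disjoint, and $S(\rho_I(t))=S(\rho_{[1,t]})+S(\rho_{[r+1,r+t]})$. If $t>r$, write $S(\rho_I(t))=S(A')+S(B_{[1,r]}|A')$. Subadditivity in the state $\Psi_{[r+1,r+t]}$ gives
\[
S(A')\geq S(\rho_{[r+1,r+t]})-S(\rho_{[r+1,t]}).
\]
Moreover, $A'$ is obtained by a channel from the factor $B_{[r+1,t]}$ of $\rho_{[1,t]}$, so
\[
S(B_{[1,r]}|A')\geq S(\rho_{[1,t]})-S(\rho_{[r+1,t]}).
\]
In both cases, with $s=\min(t,r)$, formula (\ref{chain}) yields
\begin{equation}\label{int}
0\leq2s\log q-\E\,S(\rho_I(t))\leq2\sum_{k=t-s+1}^t\delta_k .
\end{equation}
The right hand side is $o(s)$, and it tends to zero as $t\to\infty$ for fixed $r$. Any interval becomes an even translate of such an $I$ after adding at most two sites. This gives (\ref{page}), and the last statement follows from (\ref{int}) and Pinsker's inequality.
\end{proof}

\section{Special Case of the Kicked Ising Chain}\label{sising}

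It remains to prove Proposition \ref{mix} for Model (I). The gate $G$ of (\ref{kig}) commutes with $F$. Conjugation by $G$ sends $X\otimes\un$ to $\un\otimes X$, and $Z\otimes\un$ to $X\otimes Z$. Hence, up to a phase,
\begin{equation}\label{kiv}
V(h)=(\un\otimes e^{-ihZ})\,V^0\,(e^{-ihZ}\otimes\un),\qquad V^0=\un\otimes\tfrac{\un+X}2+X\otimes\tfrac{\un-X}2 .
\end{equation}
The unitary $V^0$ commutes with $F$ and equals its partial transpose.

\begin{proof}[Proof of (M1) and (M2)]
Let $X_h=e^{-ihZ}Xe^{ihZ}$ and $Y_h=e^{-ihZ}Ye^{ihZ}$, which are $X$ and $Y$ rotated by the angle $2h$. Conjugation by $V(h)$ sends $X_{-h}\otimes\un$, $Y_{-h}\otimes\un$ and $Z\otimes\un$ to $X\otimes\un$, $Y\otimes X_h$ and $Z\otimes X_h$. Therefore
\[
\cR(V(h))={\rm span}\{X_{-h}\otimes\un,\ Y_{-h}\otimes X_h,\ Z\otimes X_h\}.
\]
These three vectors lie in mutually orthogonal subspaces which do not depend on $h$. In each of them, the lines obtained from $h$ and $h'$ are distinct unless $h-h'\in\frac\pi2\Z$. So the hypothesis of Lemma \ref{damp} holds, and (M1) follows.

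For (M2), attach each field $h_x$ to the gate on $(x-1,x)$ rather than to the gate on $(x,x+1)$. This replaces $V_x$ by $FV(h_{x+1})F$. In the rectangle of crossings which defines $\cN_l$, each internal leg at site $x$ carries one factor $e^{-ih_xZ}$ in both conventions. So $\cN_l$ changes only by unitary conjugations of its input and output, which preserve $\sum_O\|\cN_l(O)\|_\tau^2$. Lemma \ref{m12} applies to the new gates, and gives (M2).
\end{proof}

Property (M3) requires more care, because $\cP_x$ has fixed points other than $\un$ and $\Phi$. For a state $\rho$ on $\C^2\otimes R$, let $\cZ\rho=\frac12(\rho+Z\rho Z)$ be its dephasing on the first factor. Set
\[
\mu(\rho)=D(\rho\|\cZ\rho),\qquad\nu(\rho)=D(\cZ\rho\|\tau\otimes\rho_R),
\]
so that $\delta_{[1,n]}=\mu(\rho_n)+\nu(\rho_n)$.

\begin{lem}\label{coh}
For Model (I), with an initial state as in Theorem \ref{main} b), we have $\E\,\nu(\rho_{n+1})\leq\E\,\mu(\rho_n)$. Hence $\E\,\mu(\rho_k)\geq\delta_\infty/2$ for arbitrarily large $k$.
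\end{lem}
\begin{proof}
Let $\chi_t=\mathbb U^t\bigotimes\varphi_x$. Denote by $\mu_x$ and $\nu_x$ the two functionals evaluated on the marginal on the sites $\geq x$, with site $x$ as first factor. At time $t$ the qudit $b_1$ sits at $x=t+3$. By Lemma \ref{tri} and (\ref{frame}), $\mu(\rho_{t+1})=\mu_x(\mathbb D_t\chi_t)$, and likewise for $\nu$. The diagonal unitary $\mathbb D_{t+1}$ has no factor on the bond $(x-1,x)$, and $\mathbb D_t$ has none on $(x,x+1)$. Thus
\[
\mu(\rho_{t+1})=\mu_x(\mathbb J\chi_t),\qquad\nu(\rho_{t+1})=\nu_x(\chi_t).
\]
The law of $\chi_t$ is invariant under translation by one site, so the means of the right hand sides do not depend on $x$.

Consider the channel which conjugates by $\mathbb M$ and then applies $\cZ$ at site $x$. Since $MZM^*=-Y$, it sends any dephased state to a state of the form $\tau\otimes\rho'$. Data processing gives $\nu_x(\chi_{t+1})\leq\mu_x(\mathbb J\chi_t)$, which is the first statement. The second follows from $\delta_{n+1}\leq\E\,\mu(\rho_{n+1})+\E\,\mu(\rho_n)$.
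\end{proof}

This lemma uses invariance under translation by one site. For Model (I), Assumption (R) in Proposition \ref{mix} is accordingly to be understood with the initial states $\mathbb D_0\bigotimes\varphi_x$ of Theorem \ref{main} b), which are the only ones we use.

\begin{proof}[Proof of (M3)]
By (\ref{kiv}), $\cP_x$ is the conjugation by $e^{ih_xZ}\otimes e^{-ih_xZ}$, followed by the projection on the strings which commute with $X\otimes X$. On the span of these eight strings, $\overline\cP$ acts as follows. It fixes $\un$, $Z\otimes Z$ and $X\otimes X-Y\otimes Y$. It multiplies $X\otimes\un$, $\un\otimes X$, $Y\otimes Z$ and $Z\otimes Y$ by $\E\cos2h$, and $X\otimes X+Y\otimes Y$ by $\E\cos4h$. Both factors have modulus smaller than one. By (\ref{qkm}),
\[
Q_k=\tfrac14\big(\un+\lambda(X\otimes X-Y\otimes Y)+\lambda'Z\otimes Z\big),
\]
which has the form required in (M3). The adjoint of each $\cP_x$ fixes $Z\otimes Z$, so $\lambda'=\E\tr(\Xi_k\,Z\otimes Z)$. Positivity of $Q_k$ on the vector $|00\ket-|11\ket$ gives $1-\lambda\geq(1-\lambda')/2$.

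Let $p=\frac12(1-\tr(\Xi_k\,Z\otimes Z))$, so that $\E p=(1-\lambda')/2$. The vector $|\rho_k^{1/2}\ket$ has squared overlap $1-p$ with a unit vector fixed by $Z_c\otimes Z_{b_1}$. The marginal $\rho'$ of that vector on $B_{[1,k]}$ satisfies $\cZ\rho'=\rho'$. Both $\rho_k$ and $\cZ\rho_k$ are within $2\sqrt p$ of $\rho'$ in trace norm, so (\ref{afw}) gives
\[
\mu(\rho_k)=S(b_1|B_{[2,k]})_{\cZ\rho_k}-S(b_1|B_{[2,k]})_{\rho_k}\leq2g(\sqrt p).
\]
For the values of $k$ given by Lemma \ref{coh}, we get $\delta_\infty\leq4g(\sqrt{\E p})$. If $\delta_\infty>0$, this bounds $1-\lambda'$ and $1-\lambda$ from below, uniformly in these $k$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{stab}}

Assume first that $\rho$ and $\hat\rho$ are invertible. On Hilbert--Schmidt operators, let $\Delta(O)=\rho O\hat\rho^{-1}$ and $\xi=\hat\rho^{1/2}$. Define $\Delta_B$ and $\xi_B$ in the same way from the marginals. The map $T(O)=(O\hat\rho_B^{-1/2}\otimes\un)\hat\rho^{1/2}$ is an isometry, with $T\xi_B=\xi$ and $T^*\Delta T=\Delta_B$. For $s>0$, set
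\[
w_s=(\Delta+s)^{-1}\xi-T(\Delta_B+s)^{-1}\xi_B .
\]
Expanding the scalar product gives
\[
\bra w_s,(\Delta+s)w_s\ket=\bra\xi,(\Delta+s)^{-1}\xi\ket-\bra\xi_B,(\Delta_B+s)^{-1}\xi_B\ket .
\]
We have $D(\rho\|\hat\rho)=\bra\xi,\Delta\log\Delta\,\xi\ket$ and $\bra\xi,\Delta\xi\ket=1$, and likewise on $B$. The formula $y\log y=\int_0^\infty\big(\frac y{1+s}-1+\frac s{y+s}\big)ds$ then yields
\[
\epsilon:=D(\rho\|\hat\rho)-D(\rho_B\|\hat\rho_B)=\int_0^\infty s\bra w_s,(\Delta+s)w_s\ket\,ds\geq\int_0^\infty s^2\|w_s\|_2^2\,ds .
\]
Next, $\sqrt y=\frac1\pi\int_0^\infty\sqrt s\,\big(\frac1s-\frac1{y+s}\big)ds$ gives
\[
\rho^{1/2}-(K\otimes\un)\hat\rho^{1/2}=\Delta^{1/2}\xi-T\Delta_B^{1/2}\xi_B=-\frac1\pi\int_0^\infty\sqrt s\,w_s\,ds .
\]
Clearly $\|w_s\|_2\leq2/s$. The assumption $\rho\leq q\hat\rho$ implies $\|\Delta\xi\|_2^2=\tr\rho\hat\rho^{-1}\rho\leq q$, and likewise on $B$. Subtracting $\xi/s$ from both terms of $w_s$, we get $\|w_s\|_2\leq2\sqrt q/s^2$. Use these two bounds for $s<1/L$ and $s>L$ respectively, and the Cauchy--Schwarz inequality in between. This proves the lemma with
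\[
f(\epsilon)=\frac1\pi\inf_{L\geq1}\Big(8\sqrt{q/L}+\sqrt{2\epsilon\log L}\Big),
\]
which is concave and non-decreasing, with $f(0^+)=0$.

In the general case, mix both states with the maximally mixed state, with the same weight, and let this weight tend to zero. The inequality $\rho\leq q\hat\rho$ is preserved. The relative entropies converge, by convexity and lower semicontinuity. The operators $K$ have norm at most $\sqrt q$, and any limit point $K'$ satisfies $K'\hat\rho_B^{1/2}=\rho_B^{1/2}$. So $K'$ agrees with $K$ on the support of $\hat\rho_B$, whence $(K'\otimes\un)\hat\rho^{1/2}=(K\otimes\un)\hat\rho^{1/2}$. The estimate passes to the limit.\qed

\begin{thebibliography}{NRVH}
\bibitem[BCP]{BCP} B. Bertini, P. W. Claeys, T. Prosen, Exactly solvable many-body dynamics from space-time duality, arXiv:2505.11489.
\bibitem[BKP1]{BKP1} B. Bertini, P. Kos, T. Prosen, Entanglement spreading in a minimal model of maximal many-body quantum chaos, {\em Phys. Rev. X} {\bf 9}, 021033 (2019).
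\bibitem[BKP2]{BKP2} B. Bertini, P. Kos, T. Prosen, Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions, {\em Phys. Rev. Lett.} {\bf 123}, 210601 (2019).
\bibitem[BKP3]{BKP3} B. Bertini, P. Kos, T. Prosen, Operator entanglement in local quantum circuits I: Chaotic dual-unitary circuits, {\em SciPost Phys.} {\bf 8}, 067 (2020).
\bibitem[BKP4]{BKP4} B. Bertini, P. Kos, T. Prosen, Random matrix spectral form factor of dual-unitary quantum circuits, {\em Commun. Math. Phys.} {\bf 387}, 597--620 (2021).
\bibitem[CC]{CC} P. Calabrese, J. Cardy, Evolution of entanglement entropy in one-dimensional systems, {\em J. Stat. Mech.}, P04010 (2005).
\bibitem[CV]{CV} E. A. Carlen, A. Vershynina, Recovery map stability for the data processing inequality, {\em J. Phys. A} {\bf 53}, 035204 (2020).
\bibitem[CL]{CL} P. W. Claeys, A. Lamacraft, Maximum velocity quantum circuits, {\em Phys. Rev. Research} {\bf 2}, 033032 (2020).
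\bibitem[FB]{FB} A. Foligno, B. Bertini, Growth of entanglement of generic states under dual-unitary dynamics, {\em Phys. Rev. B} {\bf 107}, 174311 (2023).
\bibitem[GW]{GW} L. Gao, M. M. Wilde, Recoverability for optimized quantum $f$-divergences, {\em J. Phys. A} {\bf 54}, 385302 (2021).
\bibitem[H]{H} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, {\em Ann. of Math.} {\bf 180}, 773--822 (2014).
\bibitem[KH]{KH} H. Kim, D. A. Huse, Ballistic spreading of entanglement in a diffusive nonintegrable system, {\em Phys. Rev. Lett.} {\bf 111}, 127205 (2013).
\bibitem[NRVH]{NRVH} A. Nahum, J. Ruhman, S. Vijay, J. Haah, Quantum entanglement growth under random unitary dynamics, {\em Phys. Rev. X} {\bf 7}, 031016 (2017).
\bibitem[P]{P} D. Petz, Monotonicity of quantum relative entropy revisited, {\em Rev. Math. Phys.} {\bf 15}, 79--91 (2003).
\bibitem[PB]{PB} S. H. Pickering, B. Bertini, Asymptotically solvable quantum circuits, arXiv:2602.24276.
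\bibitem[PBCP]{PBCP} L. Piroli, B. Bertini, J. I. Cirac, T. Prosen, Exact dynamics in dual-unitary quantum circuits, {\em Phys. Rev. B} {\bf 101}, 094304 (2020).
\bibitem[RP]{RP} G. Reeves, H. D. Pfister, Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity, {\em IEEE Trans. Inform. Theory} {\bf 70}, 920--949 (2024).
\bibitem[W]{W} A. Winter, Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints, {\em Commun. Math. Phys.} {\bf 347}, 291--313 (2016).
\bibitem[ZH]{ZH} T. Zhou, A. W. Harrow, Maximal entanglement velocity implies dual unitarity, {\em Phys. Rev. B} {\bf 106}, L201104 (2022).
\end{thebibliography}

\end{document}
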